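\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\pd}{\partial}

\begin{document}

\title{Generalized square knots and circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Meier and Zupan: a homotopy 4--sphere with no 1--handles and two 2--handles, one of them attached along $T_{p,q}\#T_{-p,q}$, is diffeomorphic to $S^4$. We show that such a manifold admits a circle action with two fixed points and orbit space $S^3$. A replacement trick of Pao then runs the Euclidean algorithm on $(p,q)$ and identifies the manifold. By following the handles through this argument, we also show that the attaching link can be trivialized using one Hopf pair, improving the known bound of two.
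\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Homotopy 4--spheres with few handles have long served as test cases for the Smooth 4--Dimensional Poincar\'e Conjecture. One that has no 1--handles and a single 2--handle is standard, by Gabai's solution of the Property R Conjecture~\cite{Gab}. With two 2--handles, one already meets the Akbulut--Kirby sphere and the infinite families that Gompf~\cite{Gom} and Akbulut~\cite{Akb} standardized by handle calculus. Meier and Zupan showed that one theorem covers all of these examples. For coprime positive integers $p$ and $q$, let $Q_{p,q}=T_{p,q}\#T_{-p,q}$ be the \emph{generalized square knot}.

\begin{theorem}[{\cite[Theorem~1.1]{MZ}}]\label{thm:main}
Let $X$ be a homotopy 4--sphere that has a handle decomposition with no 1--handles and exactly two 2--handles. If one of the 2--handles is attached along $Q_{p,q}$, then $X$ is diffeomorphic to $S^4$.
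\end{theorem}

The proof in~\cite{MZ}, which builds on~\cite{GST,Sch}, has three stages. First, thin position is used to trade the second attaching circle for a handlebody over which the closed monodromy of $Q_{p,q}$ extends, as in the work of Casson and Gordon~\cite{CG}. Second, these handlebodies are listed by rational slopes on a pillowcase, using an explicit model of the fiber and the Equivariant Loop Theorem. Third, the link of slope zero is trivialized by slides along the Farey graph, and all other slopes are carried to zero by two torus twists, each of which must be shown to preserve the 4--manifold. Miller and Zupan~\cite[Section~3]{MiZ} later found a short argument for the first stage. We know of no simplification of the other two.

We keep the argument of Miller and Zupan and replace the rest. The key observation is that the Seifert circle action on the 0--surgery of $Q_{p,q}$ extends over the 0--trace, with two fixed points. It extends over the other half of $X$ as well.

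Let $a$ and $b$ be coprime positive integers. We say that a smooth circle action on a closed 4--manifold has \emph{type $(a,b)$} if its orbit space is $S^3$, it has exactly two fixed points, and the remaining non-free orbits form at most two open arcs in the orbit space, each joining the two fixed points: one with stabilizer $\Z_a$ if $a>1$, and one with stabilizer $\Z_b$ if $b>1$.

\begin{theorem}\label{thm:action}
If $p,q\geq2$, then the manifold $X$ of Theorem~\ref{thm:main} admits a circle action of type $(p,q)$.
\end{theorem}

Circle actions on homotopy 4--spheres were classified by Fintushel~\cite{Fin}, and Pao~\cite{Pao} showed that those with orbit space $S^3$ occur only on $S^4$. We prove the case we need in full, since it takes only a page. The slope, which the earlier proof has to determine and then simplify, affects only how the two arcs are knotted in the orbit space, and Pao's argument ignores this knotting. Thus we need no model of the fiber, no list of slopes, no torus twists, and no base link to trivialize.

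Meier and Zupan also give a quantitative form of their theorem: two Hopf pairs suffice to trivialize the attaching link~\cite[Theorem~1.2]{MZ}, and they remark that one suffices when $q=2$. The circle action gives the better bound in all cases. The terminology is recalled in Sections~\ref{sec:prelim} and~\ref{sec:hopf}.

\begin{theorem}\label{thm:hopf}
Let $L$ be a 2R-link containing $Q_{p,q}$. The split union of $L$, a suitable 0--framed unlink, and one Hopf pair is handleslide-equivalent to the split union of a 0--framed unlink and one Hopf pair.
\end{theorem}

We do not address whether the Hopf pair can be omitted; see~\cite{Diao} for recent progress on that question.

\subsection*{Organization}

Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:fill} gives the argument of Miller and Zupan, with minor changes. In Section~\ref{sec:action}, we prove Theorem~\ref{thm:action}. The Seifert structure and the description of the handlebody used there also appear in~\cite{MZ}; what we believe to be new is the action on the trace, and hence on $X$. In Section~\ref{sec:std}, we carry out Pao's trick and finish the proof of Theorem~\ref{thm:main}. Section~\ref{sec:hopf} contains the proof of Theorem~\ref{thm:hopf} and is not needed for Theorem~\ref{thm:main}.

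\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth and orientable, and corners are rounded, equivariantly when a group acts. We regard $\Z_n$ as the group of $n$th roots of unity in $S^1\subset\C$. If $G=\Z_n$ acts on $M$, then $S^1\times_GM$ is the quotient of $S^1\times M$ by $(tg,x)\sim(t,gx)$. It is the mapping torus of a generator of $G$, and it carries a circle action with orbit space $M/G$ and the same stabilizers as $M$. A \emph{meridian} of a 3--dimensional handlebody $H$ is an essential simple closed curve in $\pd H$ that is null-homotopic in $H$. By Dehn's Lemma, it bounds a disk.

\begin{theorem}[Laudenbach--Po\'enaru~\cite{LP}]\label{thm:LP}
Every diffeomorphism of $\#^n(S^1\times S^2)$ extends over $\natural^n(S^1\times B^3)$.
\end{theorem}

Hence a closed 4--manifold is determined by its handles of index at most two. A framed $n$--component link $L\subset S^3$ is an \emph{$n$R-link} if surgery on it gives $\#^n(S^1\times S^2)$. The linking matrix of such a link is zero, and we write $X_L$ for the closed 4--manifold it determines. In Theorem~\ref{thm:main}, the 3-- and 4--handles form $\natural^2(S^1\times B^3)$ because $\chi(X)=2$. So $X=X_L$ for a 2R-link $L=Q_{p,q}\cup J$.

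Two R-links are \emph{stably equivalent} if they are related by handleslides and by adding or deleting split 0--framed unknots. These moves preserve $X_L$. An isotopy of some components in the manifold obtained by surgery on the others is realized by handleslides. In particular, if a framed knot $K$ is a 0--framed unknot in the surgery on an R-link $L$, then $L\cup K$ is stably equivalent to $L$.

We quote two results on Dehn surgery, both of which also underlie the earlier work. For Theorem~\ref{thm:main}, the second is needed only when $Q_{p,q}$ is the unknot.

\begin{theorem}[Scharlemann--Thompson {\cite[Corollary~4.2]{ST}}]\label{thm:ST}
Let $Y$ be a compact orientable 3--manifold that fibers over the circle, and suppose that surgery on a knot $J\subset Y$ gives a reducible manifold. Then, up to isotopy, one of the following holds:
\begin{enumerate}
\item $J$ has nonzero winding number around the base;
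\item $J$ lies in a ball;
\item $J$ is cabled, and the surgery slope is that of the cabling annulus;
\item $J$ lies in a fiber, and the surgery slope is the surface framing.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Proposition~3.2]{GST}}]\label{thm:unknot}
A 2R-link with an unknotted component is handleslide-equivalent to the 0--framed unlink.
\end{theorem}

\section{Filling the fiber with a handlebody}\label{sec:fill}

In this section, $L=Q\cup J$ is a 2R-link and $W$ is the 0--trace of $Q$, the union of $B^4$ and the 2--handle attached along $Q$. We assume that $Y=\pd W$ fibers over the circle, with connected fiber $F$ of genus $g>0$ and monodromy $\varphi$. Curves in $F$ are given the surface framing. The proof below follows~\cite[Proposition~3.2 and Theorem~3.3]{MiZ}.

\begin{proposition}\label{prop:fill}
There is a handlebody $H$ with $\pd H=F$ such that
\begin{enumerate}
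\item $L$ is stably equivalent to $Q\cup\Gamma$, where $\Gamma\subset F$ bounds disks that cut $H$ into balls;
\item $\varphi$ sends meridians of $H$ to meridians; and
\item $X_L\cong W\cup_Y(H\times_\Phi S^1)$ for every extension $\Phi\colon H\to H$ of $\varphi$, where $H\times_\Phi S^1$ denotes the mapping torus.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:ST} to $J\subset Y$. The winding number vanishes because $J$ and $Q$ have linking number zero. In its second and third cases, $Y$ or a lens space would be a summand of $\#^2(S^1\times S^2)$, which is impossible because their fundamental groups are not free. So we may assume that $J\subset F$.

Suppose that $\Gamma\subset F$ consists of $n$ disjoint curves and that $Q\cup\Gamma$ is stably equivalent to $L$. To begin, take $\Gamma=J$. Surgery on $\Gamma\subset Y$ gives $Y_\Gamma\cong\#^{n+1}(S^1\times S^2)$. This manifold contains the closed surface $F_\Gamma$ obtained by cutting $F$ along $\Gamma$ and capping off with meridian disks of the surgery tori. If some component of $F_\Gamma$ has positive genus, then its fundamental group does not inject into the free group $\pi_1(Y_\Gamma)$, and the Loop Theorem gives a compressing disk for $F_\Gamma$. Move the boundary of this disk off the caps. It is then a curve in $F-\Gamma$ that is a 0--framed unknot in $Y_\Gamma$, so we may add it to $\Gamma$. This lowers the sum of the squares of the genera of the components of $F_\Gamma$. Eventually $F_\Gamma$ consists of spheres, and then $\Gamma$ determines a handlebody $H$ satisfying~(1).

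By an Euler characteristic count, there are $m=n+1-g$ spheres. Cutting $Y_\Gamma$ along them gives $F\times I$ with 2--handles attached along $\Gamma$ at one end and along $\varphi(\Gamma)$ at the other. Capping off with balls gives the closed manifold $M$ with Heegaard diagram $(F;\Gamma,\varphi(\Gamma))$. Thus $Y_\Gamma\cong M\#\bigl(\#^m(S^1\times S^2)\bigr)$, and $\pi_1(M)$ is free of rank $n+1-m=g$. The fundamental group of each Heegaard handlebody is also free of rank $g$ and surjects onto $\pi_1(M)$. Free groups are Hopfian, so both surjections are isomorphisms. Hence $\Gamma$ and $\varphi(\Gamma)$ normally generate the same subgroup of $\pi_1(F)$, which proves~(2).

Finally, consider the union of a boundary collar of $H\times_\Phi S^1$ and one thickened fiber. It is built from the collar by attaching 2--handles along $\Gamma$, followed by 3--handles. Its complement is $H\times I$, which is a union of 3--handles and a 4--handle. So $W\cup_Y(H\times_\Phi S^1)\cong X_{Q\cup\Gamma}\cong X_L$ by Theorem~\ref{thm:LP}.
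\end{proof}

\section{Constructing the circle action}\label{sec:action}

In this section, we fix coprime $p,q\geq2$ and a 2R-link $L=Q\cup J$ with $Q=Q_{p,q}$. We construct a circle action on each of the two pieces in Proposition~\ref{prop:fill}(3).

\subsection{The trace}\label{subsec:trace}

Let $S^1$ act on $B^4\subset\C^2$ by $t\cdot(z,w)=(t^pz,t^qw)$. In $S^3$, the two coordinate circles have stabilizers $\Z_p$ and $\Z_q$, and all other orbits are free $(p,q)$--torus knots. The quotient of $S^3$ is a 2--sphere with cone points of orders $p$ and $q$, and the quotient of $B^4$ is the cone on this sphere.

Let $\nu$ be an invariant tubular neighborhood of the free orbit $T=\{z^q=w^p\}\cap S^3$, and let $E$ be its exterior in $S^3$. Take two copies $B_\pm$ of $B^4$, and form
\[
W=B_-\cup R_1\cup B_+,\qquad R_1=\nu\times[-1,1],
\]
by gluing $\nu\times\{\pm1\}$ to $\nu\subset\pd B_\pm$. The circle acts on $W$, and $Y=\pd W$ is the double of $E$.

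The Milnor fibration $f=(z^q-w^p)/|z^q-w^p|$ of $E$ doubles to a fibration $f\colon Y\to S^1$ satisfying $f(t\cdot y)=t^{pq}f(y)$. Its fiber $F=f^{-1}(1)$ is the double of the fiber surface of $T$, so it is connected and has positive genus. The group $G=\Z_{pq}$ acts on $F$, preserving orientation, and
\[
Y=S^1\times_GF.
\]
Thus the monodromy $\varphi$ is a generator of $G$. The quotient $F/G=Y/S^1$ is a sphere with four cone points, of orders $p,q,p,q$.

\begin{lemma}\label{lem:trace}
The manifold $W$ is the 0--trace of $Q$, and $W/S^1$ is a 3--ball.
\end{lemma}

\begin{proof}
Cut $\nu$ into two balls along two meridian disks. The product of the first ball with $[-1,1]$ is a 1--handle, which joins $B_-$ and $B_+$ into a 4--ball. The product of the second with $[-1,1]$ is a 2--handle, attached along the connected sum of $T$ and its mirror image. Its framing is zero because $H_1(Y)$ is infinite. The orbit space consists of two cones on $S^2$ joined by the 1--handle $R_1/S^1$, so it is a ball.
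\end{proof}

\subsection{The handlebody}

Proposition~\ref{prop:fill} now gives a handlebody $H$, bounded by $F$, whose meridians are preserved by $G$. We extend the action of $G$ over $H$ by a standard exchange argument, the analogue for curves of the least-area method of Meeks and Yau~\cite{MY}.

\begin{lemma}\label{lem:short}
Let $H'$ be a handlebody of positive genus, and let $G'$ be a finite group of orientation-preserving diffeomorphisms of $\pd H'$ that sends meridians to meridians. Then $\pd H'/G'$ contains a simple closed curve $\lambda$, missing the cone points, whose preimage is a union of meridians. The curve $\lambda$ bounds no disk containing fewer than two cone points. In particular, $\pd H'/G'$ is not a sphere with at most three cone points.
\end{lemma}

\begin{proof}
Give $\pd H'$ an invariant hyperbolic or flat metric. Let $\gamma$ be a shortest geodesic meridian, of length $\ell$. Suppose that a translate $\gamma'\neq\gamma$ meets $\gamma$, and choose transverse disks $D$ and $D'$ bounded by $\gamma$ and $\gamma'$. The arcs of $D\cap D'$ cut off at least two outermost subdisks of $D'$. So there is an arc $\delta$ of $D\cap D'$ whose endpoints bound an arc $\alpha\subset\gamma'$ of length at most $\ell/2$ with interior disjoint from $\gamma$. The same endpoints bound an arc $\beta\subset\gamma$ of length at most $\ell/2$.

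The simple closed curve $\alpha\cup\beta$ is null-homotopic in $H'$, since both arcs are homotopic to $\delta$. It is essential in $\pd H'$, since distinct geodesics in the universal cover meet at most once. It has corners and length at most $\ell$, so it is isotopic to a meridian shorter than $\gamma$. This is a contradiction.

Therefore $G'\gamma$ is a disjoint union of meridians. The boundary of a thin invariant neighborhood of $G'\gamma$ misses the finitely many points with nontrivial stabilizer. Let $\lambda$ be a component of its image. A disk with at most one cone point lifts to a union of disks, so $\lambda$ bounds no such disk.
\end{proof}

Apply the lemma to $H$ and $G$, and let $\Lambda\subset F$ be the preimage of $\lambda$. The curve $\lambda$ cuts $F/G$ into two disks, each containing two cone points.

\begin{lemma}\label{lem:extend}
The action of $G$ extends over $H$. The components of $\Lambda$ bound disks that are freely permuted and cut $H$ into balls. These balls form two orbits, with stabilizers $\Z_p$ and $\Z_q$ acting by rotations.
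\end{lemma}

\begin{proof}
Disjoint disks bounded by $\Lambda$ cut $H$ into handlebodies. Let $H'$ be one of them. Its boundary is a component $F'$ of $F$ cut along $\Lambda$, capped off with disks. Let $G'$ be the stabilizer of $F'$, and extend its action over the caps by rotations. A curve in $F'$ is null-homotopic in $H'$ exactly when it is null-homotopic in $H$, so $G'$ preserves the meridians of $H'$. The quotient $\pd H'/G'$ is one side of $\lambda$ together with one cap, so it is a sphere with at most three cone points. By Lemma~\ref{lem:short}, $H'$ is a ball.

The action of the nontrivial cyclic group $G'$ on the sphere $\pd H'$ is conjugate to an action by rotations. Its quotient therefore has exactly two cone points, both of order $|G'|$. These must be the two cone points on this side of $\lambda$, and the cap contains none. Hence $\lambda$ separates the cone points of order $p$ from those of order $q$, and $G$ permutes the components of $\Lambda$ freely. Extend the action first over neighborhoods of the disks, permuting them freely, and then over the balls by rotations.
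\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
By Lemma~\ref{lem:extend}, $Z=S^1\times_GH$ is the mapping torus of an extension of $\varphi$, and its circle action extends the action on $Y$. By Proposition~\ref{prop:fill}, $X\cong W\cup_YZ$, so the circle acts on $X$. Lemma~\ref{lem:extend} also gives an invariant decomposition
\begin{equation}\label{eq:Z}
Z=R_2\cup P_p\cup P_q,\qquad R_2=S^1\times(D^2\times I),\qquad P_a=S^1\times_{\Z_a}B^3.
\end{equation}
Thus $Z/S^1$ consists of two balls joined by a 1--handle. It is a ball, so $X/S^1\cong S^3$.

The fixed points are the centers of $B_\pm$. In $W/S^1$, the other non-free orbits form four radii, which join each fixed point to one cone point of each order. In $Z/S^1$, they form the two axes of rotation, each of which joins the two cone points of one order. So the action has type $(p,q)$.
\end{proof}

\section{Standardizing the homotopy 4--sphere}\label{sec:std}

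In this section, we change the action near a 2--sphere, without changing the manifold, until the manifold can be recognized. The idea is due to Pao~\cite{Pao}; see also Fukuda~\cite{Fuk}. We use only the square of the Gluck twist.

For $u\in S^1$, let $r_u\in SO(3)$ be the rotation of $S^2$ by $u$ about the polar axis. For nonzero coprime integers $a$ and $b$, define a circle action on $S^2\times D^2$ by
\[
\sigma_{a,b}(t)(x,y)=(r_{t^a}x,\ t^by).
\]
Its fixed points are the poles of $S^2\times\{0\}$. The other points of this sphere have stabilizer $\Z_{|a|}$, the other points of the two disks over the poles have stabilizer $\Z_{|b|}$, and the action is free elsewhere. The part over each hemisphere is a 4--ball with a linear action, so the orbit space is the union of two cones on $S^2$ along a disk. Hence it is a 3--ball.

\begin{lemma}\label{lem:nbhd}
Suppose that a homotopy 4--sphere $X$ has an action of type $(a,b)$ with $a\geq2$. The fixed set $S$ of $\Z_a$ is a 2--sphere, and it has an invariant neighborhood $N=S^2\times D^2$ on which the action is $\sigma_{a,b}$. The orbit space of $C=\overline{X-N}$ is a 3--ball.
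\end{lemma}

\begin{proof}
The submanifold $S$ is the preimage of a closed arc joining the fixed points. So it is a 2--sphere, on which $t$ acts as $r_{t^a}$. Regard its normal bundle as an equivariant Hermitian line bundle, and let $t$ act on the fibers over the poles by $t^{b_\pm}$. The stabilizers near the poles show that $|b_\pm|=b$.

Trivialize the bundle equivariantly over each hemisphere, by radial parallel transport for an invariant connection. The transition function $c\colon S^1\to S^1$ on the equator satisfies $c(t^au)=t^{b_+-b_-}c(u)$. Up to sign, its degree is the self-intersection number of $S$, which is zero because $H_2(X)=0$. Hence $b_+=b_-$ and $c$ is constant. Reversing the orientation of the fibers if necessary, we obtain the model $\sigma_{a,b}$.

Finally, $N/S^1$ is a ball with bicollared boundary in $X/S^1\cong S^3$. Its complement is a ball by the 3--dimensional Schoenflies Theorem.
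\end{proof}

\begin{proposition}[Pao]\label{prop:pao}
A homotopy 4--sphere $X$ with an action of type $(a,b)\neq(1,1)$ is diffeomorphic to $S^4$.
\end{proposition}

\begin{proof}
We induct on $a+b$. Assume that $a>b$, and write $X=N\cup C$ as in Lemma~\ref{lem:nbhd}. If $b=1$, the action on $C$ is free, so $C$ is a circle bundle over a ball. Then $X=(S^2\times D^2)\cup(S^1\times B^3)$, which is $S^4$ by Theorem~\ref{thm:LP}.

Suppose that $b\geq2$. Since $\pi_1(SO(3))$ has order two, there is a smooth map $h\colon D^2\to SO(3)$ with $h(y)=r_{(y/|y|)^2}$ near $\pd D^2$. Define a diffeomorphism of $N$ by
\[
\Psi(x,y)=(h(y)x,\ y).
\]
Near $\pd N$, writing $u=y/|y|$, we have
\[
\Psi\bigl(\sigma_{a-2b,b}(t)(x,y)\bigr)=\bigl(r_{t^{2b}u^2}\,r_{t^{a-2b}}\,x,\ t^by\bigr)=\sigma_{a,b}(t)\bigl(\Psi(x,y)\bigr).
\]
So the action $\Psi\sigma_{a-2b,b}\Psi^{-1}$ on $N$ and the given action on $C$ fit together into a new smooth action on $X$.

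Here $a-2b\neq0$, because $a$ and $b$ are coprime and $b\geq2$. The new orbit space is again a union of two balls, and there are again two fixed points. The other points of $S$ now have stabilizer $\Z_{|a-2b|}$. The arc with stabilizer $\Z_b$ is unchanged in $C/S^1$, and its two ends continue through $N/S^1$ to the two fixed points. Thus the new action has type $(|a-2b|,b)\neq(1,1)$. Since $|a-2b|<a$, induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p$ or $q$ equals $1$, then $Q_{p,q}$ is unknotted and Theorem~\ref{thm:unknot} applies. Otherwise, combine Theorem~\ref{thm:action} with Proposition~\ref{prop:pao}.
\end{proof}

\section{Trivializing the link with one Hopf pair}\label{sec:hopf}

In this section, we follow the handles through one step of the induction above. A \emph{Hopf pair} is a dotted circle together with a 0--framed meridian. Write $L\approx L'$ if the R-links $L$ and $L'$ become handleslide-equivalent after one split Hopf pair and a split 0--framed unlink are added to each. This relation is transitive, since the same Hopf pair can be reused.

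To prove $L\approx L'$, it is enough to relate the two handle decompositions by isotopies and slides, after adding one canceling 1/2--pair and some canceling 2/3--pairs to each. Indeed, a canceling 1/2--pair can be slid off as a split dotted circle with a framed meridian. This framing is even, because slides preserve evenness of the linking matrix, and slides over the dotted circle reduce it to zero.

The decompositions below have two 0--handles. To draw a diagram, we cancel one of them against a 1--handle. The choice of 1--handle does not affect the framed link in the boundary of the union of the 0-- and 1--handles.

\begin{proposition}\label{prop:step}
Let $L$ be a 2R-link containing $Q=Q_{p,q}$, where $p>q\geq2$, and let $p'=|p-2q|$. Then $L\approx L'$ for some 2R-link $L'$ containing $Q_{p',q}$.
\end{proposition}

\begin{proof}
\emph{Step 1: A decomposition adapted to the action.} By Subsection~\ref{subsec:trace} and~\eqref{eq:Z},
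\[
X_L=B_-\cup B_+\cup R_1\cup R_2\cup P_p\cup P_q.
\]
The first two pieces are 0--handles. Each of the others is diffeomorphic to the product of $S^1$ and a 3--dimensional $i$--handle, for $i=1,2,3,3$ respectively, and so splits into an $i$--handle and an $(i+1)$--handle. Call the resulting decomposition $\Dd$. Its diagram is $Q\cup\Lambda_0$, where $\Lambda_0$ is a component of $\Lambda$.

This link is stably equivalent to $L$. To see this, recall that $L$ is stably equivalent to $Q\cup\Gamma$. Both $\Gamma$ and $\Lambda$ bound disks cutting $H$ into balls, so they differ by slides in $F$ and by adding or deleting trivial curves. The components of $\Lambda$ are parallel in the torus in $Y$ lying over $\lambda$. This torus is transverse to $F$, so it induces the same framing as $F$. Hence slides over $\Lambda_0$ turn the other components into a split 0--framed unlink.

\smallskip
\emph{Step 2: Adding the Hopf pair.} Write $P_p=S^1\times_{\Z_p}(D^2\times I)$, with axis $\{0\}\times I$. For a small concentric disk $D^2_\epsilon$, set
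\[
P^0=S^1\times_{\Z_p}(D^2_\epsilon\times I),\qquad P^1=\overline{P_p-P^0}.
\]
Relative to its boundary, the ball $D^2\times I$ is the union of the 1--handle $D^2_\epsilon\times I$, a canceling 2--handle whose core is the radial rectangle $\Delta=[\epsilon,1]\times I$, and a 3--handle. Untwisting the rotation identifies $(P_p,P^0)$ with $S^1\times(D^2\times I,D^2_\epsilon\times I)$. Multiply the three handles by $S^1$ and split each product in two. This gives a decomposition $\Dd_+$, obtained from $\Dd$ by adding one canceling 1/2--pair and one canceling 2/3--pair.

In $\Dd_+$, the piece $P^0$ consists of a 1--handle and a 2--handle. The only handle of index less than three in $P^1$ is a 2--handle with core $\{1\}\times\Delta$. The circle acts freely on $P^1$, with orbit space a solid torus, and this core is a section over a meridian disk. So, up to isotopy, this 2--handle depends only on the action on $P^1$.

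\smallskip
\emph{Step 3: Changing the action.} The union $N=B_-\cup P^0\cup B_+$ is an invariant tubular neighborhood of the sphere $S$ fixed by $\Z_p$. As in Lemma~\ref{lem:nbhd}, identify it with $S^2\times D^2$, so that the three pieces lie over two polar caps and the band between them. The handles of $\Dd_+$ in $N$ are the thickened handles of a decomposition of $S$, and they can be attached first. All the other handles lie in $C=R_1\cup R_2\cup P^1\cup P_q$.

Replace the handles in $N$ by their images under $\Psi$, and call the result $\Dd'_+$. The restriction of $\Psi$ to $\pd N$ is isotopic to the identity, since it is given by a null-homotopic loop in $SO(3)$. Thus $\Dd'_+$ differs from $\Dd_+$ by an isotopy of the attaching maps of the remaining handles, and hence by isotopies and slides.

\smallskip
\emph{Step 4: Removing the Hopf pair.} The pieces $\Psi(B_\pm)$ and $\Psi(P^0)$ are invariant under the new action of Proposition~\ref{prop:pao}. They meet $C$ in the same sets as $B_\pm$ and $P^0$, because $\Psi$ rotates about the polar axis along $\pd N$. Moreover, $P^1$ is an equivariant collar on $P^0\cap P^1=\Psi(P^0)\cap P^1$. Therefore
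\[
P'=\Psi(P^0)\cup P^1\cong S^1\times_{\Z_{p'}}(D^2\times I)
\]
equivariantly, with $\Psi(P^0)$ corresponding to a neighborhood of the axis.

Let $\Dd'$ be the decomposition given, as in Step~1, by the pieces $\Psi(B_\pm)$, $R_1$, $R_2$, $P'$, and $P_q$. Apply Step~2 to $P'$. Since the action on $P^1$ has not changed, the result has the same handles of index at most two as $\Dd'_+$, up to isotopy. So the diagram $L'$ of $\Dd'$ is a 2R-link with $L\approx L'$.

As in Lemma~\ref{lem:trace}, the component of $L'$ coming from $R_1$ is the connected sum of a free orbit in $\pd\Psi(B_-)$ and a free orbit in $\pd\Psi(B_+)$. These are $(p',q)$--torus knots. They are mirror images, because reflection in the equator of $S^2$ commutes with $\sigma_{p-2q,q}$. Hence this component is $Q_{p',q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
We have $Q_{p,q}=Q_{q,p}$, and each application of Proposition~\ref{prop:step} lowers the sum of the two parameters. After finitely many applications one parameter equals $1$, so $L\approx L'$ for a 2R-link $L'$ with an unknotted component. By Theorem~\ref{thm:unknot}, $L'$ is handleslide-equivalent to the 0--framed unlink.
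\end{proof}

\end{document}
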